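\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Effective bounds for the degree of torsion subgroups]{Effective uniform bounds for the degree of definition of torsion subgroups of elliptic curves}
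\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve without complex multiplication over a number field $K$, and let $T$ be a finite subgroup of $E(\overline K)$ of exponent $N$. We prove a divisibility condition on the degree of $K(T)$ which implies $[K(T):\Q(j(E))]\geq N^2/(4B^2)$. The integer $B$ is the same for all $N$. It is effectively and polynomially bounded in terms of the degree $d$ of $j(E)$ and of a squarefree integer $\ell(E)$, which records the isogenies between $E$ and its Galois conjugates. We have $\ell(E)=1$ when $d$ is odd, and when $E$ is isogenous to no other conjugate.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve without complex multiplication (CM) over a number field $K$. For a finite subgroup $T\subseteq E(\overline K)$, let $K(T)$ be the field generated by the coordinates of its points. We are interested in how small the degree of $K(T)$ can be.

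Gonz\'alez-Jim\'enez and Lozano-Robledo \cite[Theorem 1.1]{GJLR} treated the groups $T\cong\Z/p^s\Z\oplus\Z/p^k\Z$ with $s\leq k$. They found an integer $n=n(K,p)$, independent of $E$, such that $[K(T):K]$ is divisible by $p^{2k-2n}$ if $k\geq n$, and by $p^{2k+2s-4n}$ if $s\geq n$. They also computed the degree for all $p$ outside a finite set that depends on $E$. Their integer $n(K,p)$ comes from a theorem of Arai \cite{arai}, and by Cadoret and Tamagawa \cite{CT} it is bounded in terms of $p$ and $[K:\Q]$. Both results rest on theorems of Faltings. They give no estimate for $n(K,p)$, and they say nothing when $p$ varies.

For points of arbitrary order $N$, the case $j(E)\in\Q$ was studied in \cite{CP} and \cite{BG}, and Bourdon \cite{bourdon} has recently obtained the lower bound $c_\varepsilon N^{2-\varepsilon}$ for their degree. A lower bound $c\,N^2$, with $c$ depending in an unspecified way on the degree of $j(E)$, is a consequence of a strong form of Serre's uniformity conjecture (\cite{BELOV}, \cite{bourdon}).

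In this article we prove an unconditional divisibility bound that covers all $N$ at once, is effective, and is polynomial in the degree. Let $J(N)=N^2\prod_{p\mid N}(1-p^{-2})$ be the number of points of order $N$. We write $\ell(E)$ for the product of the primes that divide, to an odd power, the degree of some isogeny over $\Qb$ between $E$ and one of its Galois conjugates.

\begin{thm}\label{thm-main}
There are absolute, effectively computable constants $A$ and $C$ with the following property. Let $E$ be an elliptic curve without CM, defined over $\Q(j)$, where $j=j(E)$, and let $d=[\Q(j):\Q]$. Then there is a positive integer
$$B=B(j)\leq C\,\bigl(d\cdot\ell(E)\bigr)^{A}$$
such that:
\begin{enumerate}
\item If $B\mid N$, and $P,P'\in E(\Qb)$ are points of order $N$ with $(N/B)P=(N/B)P'$, then $P'$ is conjugate over $\Q(j)$ to $P$ or to $-P$.
\item Let $E'$ be any elliptic curve with invariant $j$ over a number field $K$, and let $T\subseteq E'(\overline K)$ be a finite subgroup of any exponent $N$. Then
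$$\frac{J(N)}{J(\gcd(N,B))}\quad\text{divides}\quad 2\,[K(T):\Q(j)].$$
In particular, $[K(T):\Q(j)]\geq N^2/(4B^2)$.
\end{enumerate}
Conversely, every integer $B$ that satisfies (1) is a multiple of $\ell(E)$. If $d$ is odd, or if $E$ is isogenous to no other conjugate, then $\ell(E)=1$.
\end{thm}

Thus the least $B$ in (1) lies between $\ell(E)$ and a fixed power of $2d\,\ell(E)$. The exponent of $N$ is best possible, and a power of $d$ is unavoidable (Example \ref{ex-degree}). For $p$-primary subgroups we obtain the following.

\begin{cor}\label{cor-primary}
Let $E/K$ be an elliptic curve without CM, let $j=j(E)$, and let $T\cong \Z/p^s\Z\oplus\Z/p^k\Z$ be a subgroup of $E(\overline K)$, with $s\leq k$ and $k\geq1$. The integer $B=B(j)$ can be chosen so that, for all such $p$ and $T$:
\begin{enumerate}
\item If $p^n\,\|\,B$ with $1\leq n\leq k$, then $2[K(T):\Q(j)]$ is divisible by $p^{2k-2n}$. If $p\nmid B$, it is divisible by $(p^2-1)p^{2k-2}$.
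\item If $p\nmid B$ and $p>2[K:\Q]$, and if the mod-$p$ image of Galois does not lie in the normalizer of a non-split Cartan subgroup, then
$$[K(T):K]=(p^2-1)\,p^{2k+s-2}\,[K(\zeta_{p^s}):K].$$
\end{enumerate}
\end{cor}

\begin{cor}\label{cor-torsion}
Let $E$ be an elliptic curve without CM over a number field $F$, and let $d$ be the degree of $j=j(E)$. Then the exponent of $E(F)_{\rm tors}$ is at most $2C(d\,\ell(E))^A[F:\Q(j)]^{1/2}$.
\end{cor}

Bourdon \cite{bourdon} proved that statement (d) below implies (b) and (c). Theorem \ref{thm-main} supplies the converses.

\begin{cor}\label{cor-equiv}
The following statements, each asserted for all $d\geq 1$, are equivalent.
\begin{enumerate}
\item[(a)] $\ell(E)$ is bounded on the curves without CM whose $j$-invariant has degree $d$.
\item[(b)] For $N$ large, $X_0(N)$ has no non-cuspidal, non-CM point of degree $d$.
\item[(c)] For the curves $E/F$ in (a), the exponent of $E(F)_{\rm tors}$ is $O_d([F:\Q]^{1/2})$.
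\item[(d)] The isolated points of the curves $X_1(N)$ have only finitely many $j$-invariants of degree $d$.
\end{enumerate}
\end{cor}

\begin{remark}
We do not bound $\ell(E)$ in even degree; that problem contains the conjecture of Elkies \cite{elkies} on $\Q$-curves. Nor do we make the additional factor $p^{2s}$ of \cite{GJLR} uniform in general, since that would settle the non-split Cartan case of Serre's uniformity question. We have not tried to compute $A$.

A positive answer to Serre's question for $p\gg d^4$ has just been announced by Alp\"oge, so far without proofs (see \cite[\S1.4]{turcas}). We do not use it. Combined with \cite{CT} it would bound $B$ by some function of $d$, but that argument does not estimate the function.
\end{remark}

The proof compares an upper bound for the height of $j(E)$ with an isogeny estimate, as in the work of Bilu and Parent \cite{BP}. The upper bound uses Mumford's gap principle \cite{mumford} and the rank zero quotients of Mazur and Merel \cite{mazur}, \cite{merel}. Parent \cite{parent} combined these two tools for quadratic points on $X_0(p)$, and Manin \cite{manin} already used heights on modular Jacobians to bound torsion. Here we work with the generating series of the height pairings, as Gross and Zagier \cite{GZ} do for Heegner points. Mumford's inequality bounds its coefficients from above, and the functional equation then bounds them from below. Bourdon \cite{bourdon} had suggested that rank zero quotients might control the entanglement between non-split Cartan primes.

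Section \ref{sec-prior} collects the results that we quote. In Section \ref{sec-proofs} we prove the key estimate, Proposition \ref{prop-key}, and deduce the statements above from it by group theory. Section \ref{sec-examples} contains examples.

\section{Prior Results in the Literature}\label{sec-prior}

We write $h$ for the absolute logarithmic Weil height. Let $\A$ be the ring of finite adeles of $\Q$, let $\bM=M_2(\Zh)$ and $\bK=\GL(2,\Zh)$, and let $\bK(n)$ be the kernel of reduction modulo $n$ on $\bK$. The \emph{norm} of $\alpha\in\GL(2,\A)$ is the positive rational number $\nu(\alpha)$ with $\det\alpha\in\nu(\alpha)\Zh^\times$. A \emph{line modulo $N$} is a cyclic subgroup of order $N$ in $(\Z/N\Z)^2$.

\begin{thm}[Serre, \cite{serre1}, \cite{serre2}; Dickson]\label{thm-serre}
The adelic Galois image of an elliptic curve without CM is open in $\bK$. For $p\geq5$, a closed subgroup of $\GL(2,\Z_p)$ whose reduction contains $\SL(2,\F_p)$ contains $\SL(2,\Z_p)$. A subgroup of $\GL(2,\F_p)$ that does not contain $\SL(2,\F_p)$ lies in a Borel subgroup, or lies in the normalizer of a Cartan subgroup, or has projective image $A_4$, $S_4$ or $A_5$.
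\end{thm}

\begin{thm}[Masser, W\"ustholz; Gaudron, R\'emond, \cite{GR}, Th\'eor\`eme 1.4]\label{thm-isog}
There is an effective absolute constant $c$ with the following property. Let $E/F$ be an elliptic curve, let $A_0$ be $E$ or $E^2$, and let $A'$ be $F$-isogenous to $A_0$. Then there is an isogeny $A'\to A_0$ of degree at most $\bigl([F:\Q](h(j(E))+2)\bigr)^{c}$.
\end{thm}

\begin{thm}[Kato, \cite{kato}, Corollary 14.3]\label{thm-kato}
Let $f$ be a newform of weight $2$ on $\Gamma_1(n)$ with $L(f,1)\neq0$. Then the quotient $A_f$ of $J_1(n)$ has finitely many rational points.
\end{thm}

Give $M_2(\A)$ the Haar measure with $\vol(\bM)=1$, and fix a character $\psi$ of $\A$ with kernel $\Zh$. For $\Phi$ locally constant with compact support, put $\widehat\Phi(\alpha)=\int\Phi(\beta)\psi(\tr\alpha\beta)\,d\beta$. If $\Lambda$ is a lattice with dual $\Lambda^\vee$, then $\widehat{1_\Lambda}=\vol(\Lambda)1_{\Lambda^\vee}$.

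\begin{thm}[Godement, Jacquet, \cite{GJ}, Theorems 3.3 and 13.8]\label{thm-GJ}
Let $\pi$ be the unitary representation of $\GL(2,\A)$ attached to a newform $f$ of weight $2$, let $c$ be a smooth matrix coefficient of $\pi$, and let $\check c(\alpha)=c(\alpha^{-1})$. Then
$$Z(\Phi,c,s)=(2\pi)^{-s}\Gamma(s)\int_{\GL(2,\A)}\Phi(\alpha)c(\alpha)\nu(\alpha)^{-s}\,d^\times\alpha$$
is an entire multiple of $(2\pi)^{-s}\Gamma(s)L(f,s)$, is bounded in vertical strips, and satisfies $Z(\Phi,c,s)=-Z(\widehat\Phi,\check c,2-s)$.
\end{thm}

The minus sign is the archimedean root number in weight $2$. It will be essential.

For $n\geq3$, let $X(n)$ be the modular curve over $\Q$ of level $\bK(n)$. It has $\varphi(n)$ geometric components, each of degree $D_n=|\SL(2,\Z/n\Z)|/2$ over the $j$-line.

\begin{thm}[Katz, Mazur, \cite{KM}, 10.9.1, 12.6.2 and 13.7.6]\label{thm-KM}
Let $12\mid n$. Each component of $X(n)$ has a regular model $\mathcal X$ over $\Z[\zeta_n]$, finite over the $j$-line, which is smooth along the cusps with parameter $q^{1/n}$. The fibers away from $n$ are smooth and geometrically irreducible. If $n=p^en'$ with $e\geq1$ and $p\nmid n'$, then a geometric fiber above $p$ is reduced and has $p^{e-1}(p+1)$ components. These are permuted transitively by $\SL(2,\Z_p)$, and each passes through all of the $(p-1)D_{n'}/12$ supersingular points.
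\end{thm}

We also use three estimates. The non-zero spectrum of the hyperbolic Laplacian of a congruence subgroup lies in $[3/16,\infty)$ \cite{selberg}. An isogeny of degree $k$ changes $h(j)$ by at most $12\log k+10$ \cite{pazuki}. The modular polynomial of level $k$ has degree and logarithmic height $\ll k^{O(1)}$ \cite{cohen}.

\section{Proofs}\label{sec-proofs}

Unless we say otherwise, implied constants are absolute. All of them are effective.

Let $\mathcal Y$ be the set of pairs $(E,\beta)$ up to isogeny, where $E/\Qb$ has no CM and $\beta$ is an isomorphism from $\A^2$ to the rational adelic Tate module of $E$. The group $\GL(2,\A)$ acts on $\mathcal Y$ on the right, with stabilizers $\Q^\times$, and this action commutes with that of $\Gal(\Qb/\Q)$. The quotient $\mathcal Y/\bK(n)$ is the set of non-cuspidal, non-CM points of $X(n)(\Qb)$. For $x\in\mathcal Y$ let $j(x)$ be its image on $X(1)$, and put $h(x)=h(j(x))$. If $\alpha\in\bM$, the curves with invariants $j(x)$ and $j(x\alpha)$ are related by an isogeny of degree $\nu(\alpha)$. An element of a lattice $\Lambda$ is \emph{primitive} if it lies in $p\Lambda$ for no prime $p$.

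\subsection{Heights on $X(n)$}

On each component of $X(n)$ let $\xi=j^*(\infty)/D_n$. If $x,y\in\mathcal Y$ lie on the same component, let $\ip xy=\ip xy_n$ be the N\'eron--Tate pairing of $x-\xi$ and $y-\xi$. It is normalized to be minus the arithmetic intersection number, divided by the degree of the ground field. If $x$ and $y$ lie on different components, put $\ip xy=0$.

The symbol $\sum_v$ denotes a sum over the places of a sufficiently large number field $F$, with weights $[F_v:\Q_v]/[F:\Q]$. On each component let $\mu_v$ be the probability measure obtained by pull-back from the hyperbolic measure ($v$ archimedean), or from the Dirac mass at the Gauss point of the $j$-line ($v$ finite). Let $g_v(x,y)$ be the Green function of $\mu_v$ with mean zero (cf.\ \cite{zhang}). If $f$ is a finite map between two such curves and $f^*\mu_v=(\deg f)\mu_v$, then
\begin{equation}\label{eq-funct}
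\sum_{f(z)=f(y)}g_v(x,z)=g_v(f(x),f(y)),
\end{equation}
because both sides have the same Laplacian and the same mean. On $X(1)$ we have
\begin{equation}\label{eq-level1}
g_v(a,b)=-\log|a-b|_v+u_v(a)+u_v(b).
\end{equation}
Here $u_v=\log^+|\cdot|_v$ for finite $v$. For archimedean $v$, the function $u_v(j(\tau))$ is $-\log((\Imm\tau)^6|\Delta(\tau)|)$ up to a constant, so $|u_v|\ll1+\log^+|\cdot|_v$.

\begin{lemma}\label{lem-mumford}
Let $12\mid n$, and let $x,y\in\mathcal Y$ give distinct points on one component of $X(n)$.
\begin{enumerate}
\item We have $g_v(x,y)\geq-c_v/D_n$. Here $c_v=12\log p$ if $v\mid p\mid n$, and $c_v=0$ at the other finite places, while $c_v\ll\log\bigl(n(2+\log^+|j(x)|_v)(2+\log^+|j(y)|_v)\bigr)$ if $v$ is archimedean.
\item We have $\ip xy=-\sum_vg_v(x,y)+O\bigl((h(x)+h(y)+1)/D_n\bigr)$. Hence
$$\ip xy\leq O\bigl(h(x)+h(y)+\log n\bigr)/D_n.$$
\item We have $\ip xx\ll h(x)+\log n$.
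\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a finite place not dividing $n$, the function $g_v$ is an intersection multiplicity, so it is non-negative.

Let $v\mid p$ with $n=p^en'$ as in Theorem \ref{thm-KM}. Let $C_1,\dots,C_a$ be the components of the fiber and let $S=(p-1)D_{n'}/12$, so that $C_i\cdot C_k\geq S$ for $i\neq k$. Let $(G_{ik})$ be the symmetric matrix with zero row sums that inverts $(-C_i\cdot C_k)$ on vectors with sum zero. The surface $\mathcal X\otimes\cO_F$ is normal because its fibers are reduced, and
$$g_v(x,y)=(x\cdot y)_v+\frac{\log p}{\varphi(p^e)}\sum_{i,k}a_i(x)G_{ik}a_k(y).$$
Here $(x\cdot y)_v\geq0$ is Mumford's intersection number on this normal surface, and $(a_i(x))$ is the probability vector proportional to $(x\cdot C_i)$. If $G_{ik}$ is the least entry of its column, then
$$-\frac1a\leq\sum_{l\neq i}(C_i\cdot C_l)(G_{ik}-G_{lk})\leq S\sum_{l}(G_{ik}-G_{lk})=SaG_{ik}.$$
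Since $D_n=D_{n'}\varphi(p^e)ap^e\leq D_{n'}\varphi(p^e)a^2$, this gives the claim.

Let $v$ be archimedean. Then $g_v=2\pi\int_0^\infty(K_t-1/V)\,dt$, where $K_t\geq0$ is the heat kernel and $V=\pi D_n/3$ is the area. Let $\tau_x,\tau_y$ be the points of the standard fundamental domain attached to $j(x),j(y)$. Comparison with level one gives $K_1(x,x)\ll\Imm\tau_x$. Selberg's bound then gives
$$|K_t(x,y)-1/V|\ll e^{-3t/16}(\Imm\tau_x\Imm\tau_y)^{1/2}\qquad(t\geq1).$$
Splitting the integral at a large multiple of $\log(n\Imm\tau_x\Imm\tau_y)$, we obtain
\begin{equation}\label{eq-heat}
g_v(x,y)\geq2\pi\int_0^1K_t(x,y)\,dt-c_v/D_n.
\end{equation}

(2) Choose distinct $a,b\in\{1,2,3,4\}$, different from $j(x)$ and $j(y)$. By the decomposition of the height into local symbols \cite{gross},
$$\ip xy=-\sum_vg_v\bigl(x-j^*(a)/D_n,\;y-j^*(b)/D_n\bigr).$$
Now use \eqref{eq-funct}, \eqref{eq-level1} and the product formula, and then (1).

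(3) The formula in (2) remains true for $y=x$ if $g_v(x,x)$ is interpreted as
$$g_v^*(x)=\lim_{y\to x}\bigl(g_v(x,y)+\log|j(x)-j(y)|_v\bigr)$$
(see \cite[\S5]{gross}). Let $\mathcal L$ be the dualizing sheaf of $\mathcal X$. The rational section
$$\Delta\cdot\Bigl(\frac{dq}{nq}\Bigr)^{6}=\frac{(dj)^6}{n^6j^4(j-1728)^3}$$
of $\mathcal L^6$ has divisor $(n-6)\cdot(\text{cusps})$. There is no vertical part, as one sees from the $q$-expansions, because every component of every fiber meets a cusp. The canonical sheaf of the minimal desingularization of $\mathcal X\otimes\cO_F$ is contained in the pull-back of $\mathcal L$. Moreover, $(x\cdot y)_v$ is at least the intersection number of the strict transforms. So at a finite place $g_v^*(x)\geq\log\|dj(x)\|_{\mathcal L,v}-c_v/D_n$, and therefore, with $j=j(x)$,
$$g_v^*(x)\geq\log|n|_v+\tfrac23\log|j|_v+\tfrac12\log|j-1728|_v-\tfrac16\log^+|j|_v-c_v/D_n.$$
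At an archimedean place $K_t$ is at least the heat kernel of the upper half plane. Thus \eqref{eq-heat} gives $g_v^*(x)\geq\log(|j'(\tau_x)|\Imm\tau_x)-O(1)-c_v/D_n$. This yields the same inequality, with $-O(1)$ in place of $\log|n|_v$. Summing over $v$ proves (3).
\end{proof}

\begin{lemma}\label{lem-diagonal}
There is a prime $r$ such that, if $12r\mid n$ and $h(x)$ exceeds both $\log n$ and a suitable constant, then
$$\ip xx-\sum_{1\neq u\in\bK(r)/\bK(n)}|\ip x{xu}|\ \geq\ h(x)/10.$$
\end{lemma}

\begin{proof}
By the projection formula, $\sum_u\ip x{xu}_n=\ip xx_r$, where the sum includes $u=1$. So the left side of the inequality equals $\ip xx_r-2\sum_{u\neq1}\max(0,\ip x{xu})$. The last sum is $O(h(x)/D_r)$ by Lemma \ref{lem-mumford}(2). A component of $X(r)$ has genus $g$ with $2g-2=D_r(1/6-1/r)$, and $\ip xx_r$ is a Weil height attached to a divisor of degree $2g$. Hence $\ip xx_r\geq h(x)/8-O_r(1)$ if $r>24$. It suffices to take $r$ large.
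\end{proof}

We fix this prime $r$ from now on. The next lemma expresses the fact that a non-integral endomorphism of small degree cannot act as a scalar on a large torsion subgroup.

\begin{lemma}\label{lem-scalar}
Let $k\geq1$, and let $m>1$ be squarefree and prime to $6r$, with $12rm\mid n$. Suppose that $m/p\geq m_0>2k$ for every prime $p\mid m$. Let $\mathcal S$ be the set of primitive $\gamma\in\bM$ of norm $k$ that are scalar modulo $m$ and do not lie in $\pm\bK(r)$. Then
$$\sum_{\gamma\in\mathcal S/\bK(n)}|\ip x{x\gamma}|\ll\frac{k^3h(x)}{m_0}+(km)^{O(1)}\log\bigl(n(h(x)+2)\bigr).$$
\end{lemma}

\begin{proof}
Only $O(k^2D_n/m)$ of the points $x\gamma$ lie on the component of $x$, and we discard the others. Enlarge $c_v$ so that Lemma \ref{lem-mumford}(1) holds for all $y$ related to $x$ by an isogeny of degree at most $km^2$. By concavity of the logarithm, $\sum_vc_v\ll\log(nkm(h(x)+2))$. By Lemma \ref{lem-mumford}(2), it suffices to bound $\sum_v\Sigma_v$, where $\Sigma_v=\sum_\gamma(g_v(x,x\gamma)+c_v/D_n)$.

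Let $\Psi(X)\in\Z[X]$ be the modular polynomial of level $k$ restricted to the diagonal if $k>1$, and let $\Psi=X(X-1728)$ if $k=1$. Its roots are singular moduli whose discriminants have absolute value at most $4k$. Put $\epsilon_v=1$ if $v\mid6r\infty$, and $\epsilon_v=0$ otherwise.

Fix $v$. Let $m'=m/p$ if $v\mid p\mid m$, and $m'=m$ otherwise. Let $\beta\in\bM$ have norm $1$ or $m'$, with trivial components away from $m'$, and put $j_\beta=j(x\beta)$. The map $z\mapsto z\beta$ from $X(n)$ to $X(r)$ satisfies the hypothesis of \eqref{eq-funct}. This is clear if $v$ is archimedean. If $v\mid p$, the functions $j(z)$ and $j(z\beta)$ are integral over one another, so the Gauss point has the same preimages under both. The group $\SL(2,\Z_p)$ permutes these preimages transitively and preserves both functions.

For $\gamma\in\mathcal S$, the matrix $\beta^{-1}\gamma\beta$ is again primitive in $\bM$, of norm $k$, and outside $\pm\bK(r)$. The terms of $\Sigma_v$ are non-negative, so we may complete the fibers of $z\mapsto z\beta$. This gives $\Sigma_v\leq2\sum_{z}(g_v(x\beta,z)+c_v)$ on $X(r)$, where $z$ runs over the translates of $x\beta$ by all such matrices that lie on its component. We deduce that
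\begin{equation}\label{eq-local}
\Sigma_v\ll\log^+|\Psi(j_\beta)|_v^{-1}+k^3\bigl(\log^+|j_\beta|_v+\epsilon_v+c_v\bigr).
\end{equation}
For $k>1$ this follows from \eqref{eq-funct} and \eqref{eq-level1}. For $k=1$ it holds because the sum is a local height for the ramification divisor of the fixed cover $X(r)\to X(1)$, up to $O(\log^+|j_\beta|_v+\epsilon_v)$.

It remains to choose $\beta$. Suppose first that $v$ is finite and $|j(x)|_v>1$, or that $v$ is archimedean and $\Imm\tau_x$ exceeds a large multiple of $km$. Choose $\beta$ so that the Tate parameter is replaced by one of its $m'$-th roots. Then $\log|j_\beta|_v\ll m_0^{-1}\log|j(x)|_v$. Also $j_\beta$ is at distance at least $1$ from all roots of $\Psi$, so $|\Psi(j_\beta)|_v\geq|a|_v$, where $a$ is the leading coefficient of $\Psi$.

In the remaining case, $\log^+|j_\beta|_v\ll km^2\epsilon_v$ for every $\beta$. Consider the elementary symmetric functions of the $\Psi(j_\beta)$, as $j_\beta$ runs over the $m'$-isogenous invariants. They are polynomials in $j(x)$ over $\Z$, of degree and logarithmic height at most $(km)^{O(1)}$. They do not all vanish at a root of $\Psi$: a CM curve is $m'$-isogenous to one whose discriminant has absolute value at least $3m'^2>4k$. So some combination of them with small integer coefficients is prime to $\Psi$. Its resultant $\rho\neq0$ with $\Psi$ satisfies $\log|\rho|\leq(km)^{O(1)}$. The B\'ezout identity for $\rho$ shows that, for some $\beta$ of norm $1$ or $m'$,
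$$\log^+|\Psi(j_\beta)|_v^{-1}\leq\log^+|\rho|_v^{-1}+(km)^{O(1)}\epsilon_v.$$
The integer $\rho$ depends only on $k$ and $m'$. Summing \eqref{eq-local} over $v$ finishes the proof.
\end{proof}

\subsection{The generating series}

From now on, sums over $\alpha$ run over cosets in $\GL(2,\A)/\bK(n)$, and $\nu$ stands for $\nu(\alpha)$.

\begin{lemma}\label{lem-identities}
Let $\Phi$ be invariant on both sides under $\bK(n)$, and let $Z>0$. For all $x,y\in\mathcal Y$,
\begin{equation}\label{eq-theta}
\sum_\alpha\Phi(\alpha)\ip x{y\alpha}e^{-2\pi\nu/Z}=-Z^2\sum_\alpha\widehat\Phi(\alpha)\ip y{x\alpha}e^{-2\pi\nu Z}.
\end{equation}
If $\mathbb E_y$ denotes the average over the Galois conjugates $y$ of $x$, then
\begin{equation}\label{eq-winding}
\mathbb E_y\sum_\alpha\Phi(\alpha)\frac{\ip x{y\alpha}}{\nu}e^{-2\pi\nu/Z}=\mathbb E_y\sum_\alpha\widehat\Phi(\alpha)\frac{\ip y{x\alpha}}{\nu}e^{-2\pi\nu Z}.
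\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the direct limit, under pull-back, of the spaces $\operatorname{Jac}(X(n))(\Qb)\otimes\mathbb C$. The height pairing divided by $|\GL(2,\Z/n\Z)|$ is a $\GL(2,\A)$-invariant inner product on $V$. The space $V$ is a direct sum of representations attached to newforms of weight $2$ (see \cite[Chapter 3]{YZZ}).

Let $e_x\in V$ be the class of $x-\xi$ at level $n$. By the Manin--Drinfeld theorem, cuspidal divisors of degree zero on each component vanish in $V$. So the matrix coefficient $c(\alpha)=(e_x,e_y\alpha)$ is a fixed positive multiple of the average of $\ip x{yu\alpha}$ over $u\in\bK(n)$. The same holds for $\check c$, with $x$ and $y$ exchanged. Hence \eqref{eq-theta} follows from Theorem \ref{thm-GJ} by Mellin inversion.

The vector $\mathbb E_ye_y$ is Galois invariant. Suppose that the representation attached to $f$ occurs in the Galois invariants of $V$. Its new vector gives a non-zero element of $A_f(\Q)\otimes\mathbb C$, so $L(f,1)=0$ by Theorem \ref{thm-kato}. (A change of conventions replaces $f$ by $\bar f$, which does not affect this conclusion.) Thus $\mathbb E_yZ(\Phi,c,1)=0$. In other words, the average of the left side of \eqref{eq-theta}, taken at $Z=1/t$, has integral zero over $0<t<\infty$. Split this integral at $t=1/Z$, and apply \eqref{eq-theta} to the part $t<1/Z$. The result is \eqref{eq-winding}.
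\end{proof}

\subsection{The key estimate}

Let $E$ be an elliptic curve without CM over $\Q(j)$, where $j=j(E)$ has degree $d$. A basis of its Tate module defines a point $x\in\mathcal Y$. Let $G\subseteq\bK$ be generated by $-1$ and the image of $\Gal(\Qb/\Q(j))$. Let $M=M(E)$ be the least common multiple of the degrees of the cyclic isogenies between $E$ and its conjugates.

\begin{prop}\label{prop-key}
There is an absolute constant $A_1$ such that:
\begin{enumerate}
\item[(i)] If a line modulo $N$ has a $G$-orbit of size $I$, then $N\ll(dMI)^{A_1}$.
\item[(ii)] Let $\lambda\in\bM$ be non-scalar modulo each prime $p\mid N$. Put $\cO=\Zh[\lambda]$, $R=\cO+N\bM$, and $I=[G:G\cap R^\times]$. Suppose that a character $\theta$ of $(\cO/N\cO)^\times$, of conductor at least $N^{1/4}$, is trivial on $G\cap R^\times\cap\bK(L)$ for some $L\geq1$. Then $N\ll(dMIL)^{A_1}$.
\end{enumerate}
\end{prop}

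Here the conductor is the least $f\mid N$ such that $\theta$ factors through $(\cO/f\cO)^\times$.

\begin{proof}
In case (i), put $L=1$, and choose the basis so that the line is spanned by the first vector. Let $R$ be the order of matrices that are upper triangular modulo $N$. In both cases $I=[G:G\cap R^\times]$. The index $Q=[\bM:R]$ equals $N$ in case (i) and $N^2$ in case (ii), and the norms of the elements of $R^\vee$ lie in $Q^{-1}\Z$. Multiply $L$ by $M\cdot z_0!$, where $z_0$ is an absolute constant that will be chosen in Step 5.

We fix a small $\delta>0$, and then a much smaller $\eta>0$. It suffices to reach a contradiction when $dIL\leq N^\eta$ and $N$ is large. We write $a\lesssim b$ for $a\ll_{\delta,\eta}N^{O(\eta)}b$, and we put $h=h(j)$ and $W=N^\delta$.

\medskip\noindent\emph{Step 1: the height is large.}
Over a field of degree $dI$, Galois acts through $R^\times$. In case (i), Theorem \ref{thm-isog} applied to the quotient of $E$ by the line gives $N\leq(dI(h+2))^c$.

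In case (ii) we follow \cite{MW}, and let $A'$ be the quotient of $E^2$ by the graph of $\lambda$ on $E[N]$. Any composite $E^2\to A'\to E^2$ is an integer matrix that kills this graph, and so is divisible by $N$. Hence every isogeny $A'\to E^2$ has degree at least $N^2$, and the same inequality follows.

Thus $h\geq N^{\delta_0}$ for an absolute constant $\delta_0>0$. We take $\delta$ much smaller than $\delta_0$. Let $\mathcal P$ be a set of $\lceil W^{1/2}\rceil$ primes in $[W,2W]$ that do not divide $6rNL$. We work at level $n=12rNL\prod_{m\in\mathcal P}m$. Then $\log n\leq h$, so $\ip xx\ll h$ and Lemma \ref{lem-diagonal} applies.

\medskip\noindent\emph{Step 2: bounds for the absolute values of the pairings.}
Fix a conjugate $y$ of $x$. If $x$ and $y$ are isogenous, write $y=xg$, where $g\in\bM$ is primitive and $\nu(g)\mid M$, and put $\cD=\Q^\times g^{-1}\bK(r)$. Otherwise put $\cD=\emptyset$. Call $\alpha$ \emph{diagonal} if $y\alpha=x$ on $X(n)$. This happens only in the isogenous case, for $\alpha\in\Q^\times g^{-1}\bK(n)$.

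Let $\Lambda$ be $R$, $R^\vee$, or $(mR)^\vee$ with $m\in\mathcal P$, and let $\Sigma$ be the set of primes at which $\Lambda$ differs from $\bM$. Normalize $d^\times\alpha$ so that $\bK$ has measure $1$. On $\prod_{p\in\Sigma}\GL(2,\Q_p)$ we have $d^\times\alpha\leq3^{|\Sigma|}\nu^2\,d\alpha$. Away from $\Sigma$, the integral matrices of norm $k$ have measure $\sigma(k)$, the sum of the divisors of $k$. So $\{\alpha\in\Lambda:\nu\leq Z\}$ has measure $\ll3^{|\Sigma|}\vol(\Lambda)Z^2$.

This set is stable under $\Zh^\times\prod_{p\notin\Sigma}\GL(2,\Z_p)$, whose determinant has index at most $2^{|\Sigma|+1}$ in $\Zh^\times$. It therefore contains $\lesssim D_n\vol(\Lambda)Z^2$ cosets for which $y\alpha$ lies on the component of $x$. By Lemma \ref{lem-mumford}, for $N^{-2}\leq Z\leq N^2$,
\begin{equation}\label{eq-positive}
\sum_{\alpha\in\Lambda}\max(0,\ip x{y\alpha})e^{-2\pi\nu/Z}\lesssim h\bigl(\vol(\Lambda)Z^2+(Z/\kappa)^{1/2}\bigr).
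\end{equation}
The first term bounds the non-diagonal $\alpha$. The second bounds the diagonal ones, whose least norm is denoted by $\kappa$, and it is absent if there are none. The same estimate holds with $x$ and $y$ exchanged.

Now write $|a|=2\max(0,a)-a$, and apply \eqref{eq-theta} with $\Phi=1_R$ to the sum of the terms $-a$. Since $\widehat\Phi\geq0$, we can bound the result by \eqref{eq-positive} as well. We have $\kappa\geq1$ for $R$ and $\kappa\geq1/Q$ for $R^\vee$. So for $1\leq Z\leq Q$,
\begin{equation}\label{eq-mass}
\sum_{\alpha\in R}|\ip x{y\alpha}|e^{-2\pi\nu/Z}\lesssim
\begin{cases}h\,(Z^{1/2}+Z^{3/2}Q^{-1/2})&\text{always},\\
h\,(1+Z^2/Q)&\text{if $x,y$ are not isogenous.}\end{cases}
\end{equation}

In case (i), the elements of $R^\vee$ have three integral entries. If $t\in\Q^\times$ and $tg\in R^\vee$, then the denominator of $t$ divides $\nu(g)$, so here $\kappa\geq M^{-2}$. The same argument with $\Phi=1_{R^\vee}$ and $Z=N^{-2/3}$ gives
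\begin{equation}\label{eq-dualmass}
\sum_{\alpha\in R^\vee,\ \nu\leq N^{-2/3}}|\ip y{x\alpha}|\lesssim h\qquad\text{in case (i)}.
\end{equation}

Finally, the pairings sum to zero over each coset $\alpha\bK$, since $X(1)$ has genus zero. So Lemma \ref{lem-mumford} gives
\begin{equation}\label{eq-trivial}
\sum_{\alpha\in\bM,\ \nu=k}|\ip x{y\alpha}|\ll\sigma(k)(h+\log k).
\end{equation}
We use \eqref{eq-trivial} without comment to discard terms whose exponential weight is below $\exp(-N^\eta)$.

\medskip\noindent\emph{Step 3: small norms.}
We claim that
\begin{equation}\label{eq-small}
\sum_{\alpha\in R\smallsetminus\cD,\ \nu\leq W^{1/4}}|\ip x{y\alpha}|\lesssim hW^{-1/4}.
\end{equation}
Put $Z=W^4$ and $c(\alpha)=\ip x{y\alpha}$. The point is that $c(t\alpha)=c(\alpha)$ for integers $t\geq1$, so a term of small norm is repeated many times in \eqref{eq-mass}. If $x$ and $y$ are not isogenous, this shows that the terms of norm $k$ contribute $\lesssim h(k/Z)^{1/2}$ to \eqref{eq-small}, which is more than enough.

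Suppose that $y=xg$. We must now remove the diagonal terms while keeping $\widehat\Phi\geq0$. For $m\in\mathcal P$ let $\Lambda_m$ be the lattice of those $\alpha\in R$ for which $g\alpha$ is scalar modulo $m$. It contains $mR$ with index $m$. So $\Phi_m=1_{mR}-m^{-1}1_{\Lambda_m}$ satisfies
$$0\leq\widehat\Phi_m=\vol(mR)\bigl(1_{(mR)^\vee}-1_{\Lambda_m^\vee}\bigr)\leq\vol(mR)1_{(mR)^\vee}.$$
By \eqref{eq-theta} and \eqref{eq-positive},
\begin{equation}\label{eq-Phim}
-\sum_\alpha\Phi_m(\alpha)c(\alpha)e^{-2\pi\nu/Z}\lesssim h(1+Z^{3/2}Q^{-1/2})\ll h.
\end{equation}

Let $\vartheta(u)=\sum_{t\geq1}e^{-2\pi t^2u}$. In the sum in \eqref{eq-Phim}, collect the positive multiples of each primitive $\alpha\in R$. The total weight of $c(\alpha)$ is
$$(1-1/m)\,\vartheta(m^2\nu/Z)\ \text{ if }\alpha\notin\Lambda_m,\qquad\vartheta(m^2\nu/Z)-\vartheta(\nu/Z)/m\ \text{ if }\alpha\in\Lambda_m.$$
The second quantity lies between $-\min(1,\vartheta(\nu/Z)/m)$ and $0$. Average over $m\in\mathcal P$, and write the average as $w^+(\alpha)-w^-(\alpha)$ according to these two cases. With sums over primitive $\alpha$, we have
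$$\sum w^+|c|\leq2\sum w^+\max(0,c)-\sum(w^+-w^-)c+\sum w^-|c|.$$
A diagonal $\alpha$ lies in every $\Lambda_m$, so it has $w^+=0$. Hence the first term on the right is $\lesssim h$ by \eqref{eq-positive}. The second is $\lesssim h$ by \eqref{eq-Phim}.

Call a primitive $\alpha$ \emph{exceptional} if it lies in at least $60$ of the lattices $\Lambda_m$. We divide $\sum w^-|c|$ into three parts.
\begin{itemize}
\item A non-exceptional $\alpha$ has $w^-\ll W^{-3/2}\vartheta(\nu/Z)$. By \eqref{eq-mass}, these contribute $\lesssim hW^{1/2}$.
\item The primitive $\alpha\in\cD$ contribute at most $2\sum_{u\in\bK(r)/\bK(n)}|\ip x{xu}|\leq4\ip xx\ll h$, by Lemma \ref{lem-diagonal}.
\item Let $\alpha\notin\cD$ be exceptional. We may assume that $\nu\leq W^5$. The positive rational multiple of $g\alpha$ that is primitive in $\bM$ has norm $k\leq W^6$. It lies outside $\pm\bK(r)$, and it is scalar modulo one of $O(W^{30})$ products of $60$ primes of $\mathcal P$. Lemma \ref{lem-scalar} with $m_0=W^{59}$ shows that the sum of $|c(\alpha)|$ over these $\alpha$ is
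$$\ll W^{30+24-59}h+W^{O(1)}\log(nh)\ll h/W.$$
Here we used that $\delta$ is much smaller than $\delta_0$.
\end{itemize}
Thus $\sum w^+|c|\lesssim hW^{1/2}$. A non-exceptional $\alpha$ with $\nu\leq W^{1/4}$ has $w^+\gg W^{7/8}$. So the primitive $\alpha\notin\cD$ with $\nu\leq W^{1/4}$ satisfy $\sum|c|\lesssim hW^{-3/8}$. Each of them has at most $W^{1/8}$ positive multiples in the range of \eqref{eq-small}, and the claim follows.

Put $Z_1=Q^{31/32}$. We use \eqref{eq-small} for $\nu\leq W^{1/4}$, and \eqref{eq-mass} on the dyadic ranges between $W^{1/4}$ and $Z_1N^\eta$. This gives
\begin{equation}\label{eq-off}
\sum_{\alpha\in R\smallsetminus\cD}\frac{|\ip x{y\alpha}|}{\nu}e^{-2\pi\nu/Z_1}\lesssim h\,(W^{-1/8}+Q^{-1/64})\ll hW^{-1/8}.
\end{equation}

\medskip\noindent\emph{Step 4: the test function.}
We apply \eqref{eq-winding} with $Z=Z_1$, and with a function $\Phi$ supported on $R$ such that $|\Phi|\leq1$. We show first that the right side has absolute value $\lesssim hN^{-1/16}$.

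In case (i), let $\Phi$ be the characteristic function of the set of $\alpha\in R$ that are invertible modulo $L$. It is periodic modulo $LR$. So $\widehat\Phi$ is supported on $L^{-1}R^\vee$, and $|\widehat\Phi|\leq1/N$. After scaling by $L$, only the elements of $R^\vee$ of norm $k/N$ with $k\lesssim N^{1/32}$ matter. By \eqref{eq-dualmass} and the repetition argument of Step 3, those of norm $k/N$ satisfy $\sum|\ip y{x\alpha}|\lesssim hk^{1/2}N^{-1/6}$. So the right side of \eqref{eq-winding} is $\lesssim hN^{1/64-1/6}$ in absolute value.

In case (ii), extend $\theta$ by zero to $\cO/N\cO=R/N\bM$. Let $\Phi(\alpha)=\theta(\alpha)$ if $\alpha\in R$ and $\alpha\equiv1\bmod L$, and $\Phi(\alpha)=0$ otherwise. Then $\widehat\Phi$ is supported on $(NL)^{-1}\bM$.

Let $f$ be the conductor of $\theta$, and let $p^e\,\|\,f$ with $e\geq1$. The normalized Fourier coefficients of the $p$-component of $\theta$ are supported on additive characters of exact order $p^e$. Their absolute values are constant on the orbits of $\Z_p^\times$, which have size $\varphi(p^e)$. By Parseval's identity they are at most $\varphi(p^e)^{-1/2}$. Imposing the congruence modulo $L$ does not increase the maximum of the Fourier transform. Hence $|\widehat\Phi|\leq N^{-2}\varphi(f)^{-1/2}\lesssim N^{-17/8}$. By \eqref{eq-trivial}, the right side of \eqref{eq-winding} has absolute value
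$$\lesssim N^{-1/8}\sum_{k\geq1}\frac{\sigma(k)(h+\log k)}{k}e^{-2\pi kZ_1/(NL)^2}\lesssim hN^{-1/8}\frac{N^2}{Z_1}=hN^{-1/16}.$$

\medskip\noindent\emph{Step 5: the main term.}
Let $\mathcal T$ be the contribution of the $\alpha\in\cD$ to the left side of \eqref{eq-winding}. By \eqref{eq-off} and Step 4, we have $|\mathcal T|\lesssim hW^{-1/8}$.

Suppose that $\alpha\in\cD$ and $\Phi(\alpha)\neq0$. Then $\alpha$ is invertible at the primes dividing $M$, and this forces $g\in\bK$. So only the conjugates with $j(y)=j$ contribute, and these have measure $1/d$. Writing $\alpha=\pm tg^{-1}u$, we find
$$\mathcal T=\frac2d\sum_{\substack{t\geq1\\ \gcd(t,L)=1}}\frac{e^{-2\pi t^2/Z_1}}{t^2}\sum_{u\in\bK(r)/\bK(n)}a_t(u)\ip x{xu},\qquad a_t(u)=\int_G\Phi(tg^{-1}u)\,dg,$$
where $dg$ is the Haar probability measure of $G$.

In case (i), $\Phi(tg^{-1}u)=1$ exactly when $g^{-1}u$ fixes our line modulo $N/\gcd(N,t)$. Hence $0\leq a_t(u)\leq a_t(1)$, and $a_1(1)=1/I$. By Lemma \ref{lem-diagonal}, each inner sum is at least $a_t(1)h/10$. So $\mathcal T\gg h/(dI)$.

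In case (ii), let $G_1=G\cap R^\times\cap\bK(L)$ and $a=1/[G:G_1]\geq1/(IL^4)$. The integrand of $a_t(u)$ is supported on at most one coset of $G_1$, so $|a_t(u)|\leq a$. Since $\theta$ is trivial on $G_1$, we have $a_1(1)=a$. By Lemma \ref{lem-diagonal}, the inner sum for $t=1$ has absolute value at least $ah/10$. Every other $t$ exceeds $z_0$, and together these terms contribute $O(ah/z_0)$ to the sum over $t$. For a suitable $z_0$ we obtain $|\mathcal T|\gg h/(dIL^4)$.

In both cases $h\lesssim|\mathcal T|\lesssim hW^{-1/8}$. This is impossible when $\eta$ is small enough in terms of $\delta$, and $N$ is large.
\end{proof}

\subsection{Orbits on the Tate module}

We need one lemma on $p$-adic groups. For matrices, \emph{valuation} means the least valuation of an entry.

\begin{lemma}\label{lem-padic}
There is an absolute integer $c_0\geq1$ with the following property. Let $\Gamma\subseteq1+2pM_2(\Z_p)$ be an open subgroup that fixes no line modulo $p^{b+1}$, where $b\geq1$. Let $H$ be a closed normal subgroup that contains the commutator of any two squares in $\Gamma$. Then there is $e\geq1$ such that $Hv\supseteq v+p^e\Z_p^2$ for all primitive $v\in\Z_p^2$, and one of the following holds:
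\begin{enumerate}
\item $e\leq c_0b$;
\item $\Gamma\subseteq\cO+p^{e-c_0b}M_2(\Z_p)$, where $\cO=\Z_p[\lambda]$ with $\lambda$ non-scalar modulo $p$, and $\cO v\supseteq p^b\Z_p^2$ for all primitive $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some $a\in\Gamma$ is non-scalar modulo $p^{b+1}$. Write it as a scalar plus $p^i\lambda$, with $i\leq b$ and $\lambda$ non-scalar modulo $p$. Put $g_1=a^2$. Among the commutators $g_0=g_1g^2g_1^{-1}g^{-2}$ with $g\in\Gamma$, choose one for which the valuation $k$ of $g_0-1$ is least. It is finite because $\Gamma$ is open. Since $g^2=(\tr g)g-\det g$, every $g\in\Gamma$ commutes with $\lambda$ modulo $p^{k-b-2}$. Therefore $\Gamma\subseteq\cO+p^{k-b-2}M_2(\Z_p)$. If $k>2b+2$, then $\lambda$ fixes no line modulo $p^{b+1}$, and so $\cO v\supseteq p^b\Z_p^2$ for all primitive $v$. It remains to show that we can take $e=k+O(b)$.

Write $\log g_0=p^kX$, where $X$ is primitive and has trace zero. We claim that some conjugate $gXg^{-1}$ with $g\in\Gamma$ has a Lie bracket $Y$ with $X$ of valuation $O(b)$. Suppose that all these brackets vanish modulo $p^t$, with $t$ a large multiple of $b$. In the rest of this paragraph, unmarked congruences are modulo $p^{t-O(b)}$. We have $gXg^{-1}\equiv c_gX$ with scalars $c_g\equiv1\bmod2p$. The valuation of $\det X$ is at most $b$, for otherwise the image of $X$ would be a $\Gamma$-stable line modulo $p^{b+1}$. Taking determinants gives $c_g\equiv1$. Thus $\Gamma$ commutes with $X$, and hence is abelian, to this precision. In particular $k\geq t-O(b)$, and $2g_1^{-1}\equiv a_1+a_2X$ with scalars $a_1,a_2$, where $a_2$ has valuation $O(b)$. On the other hand $\tr(g_1^{-1}g_0)=\tr(g_1^{-1})$, which gives $\tr(g_1^{-1}X)\equiv0\bmod p^{k-1}$. So $a_2\det X\equiv0$, a contradiction.

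Let $v$ be primitive, and choose $g'\in\Gamma$ such that $\det(v,g'v)$ has valuation at most $b$. The pairwise determinants of $v,g'v,g'^2v$ have valuation at most $b+1$. By interpolation, the quadratic form $w\mapsto\det(w,Yw)$ has valuation $O(b)$ at one of these three vectors. For matrices of trace zero we have $2\det(X'v,X''v)=-\det(v,[X',X'']v)$. So there are $\Gamma$-conjugates $X',X''$ of $X$ for which $\det(X'v,X''v)$ has valuation $t_0=O(b)$. The map
$$(z_1,z_2)\longmapsto p^{-k}\bigl(\exp(p^kz_1X')\exp(p^kz_2X'')v-v\bigr)$$
is given by power series over $\Z_p$, and its Jacobian at the origin has valuation $t_0$. By Hensel's lemma its image contains $p^{2t_0+1}\Z_p^2$. The exponentials lie in $H$, so we are done.
\end{proof}

\begin{prop}\label{prop-level}
There is an integer $B\ll(dM)^{O(1)}$ such that two primitive vectors of $\Zh^2$ that are congruent modulo $B$ lie in the same $G$-orbit. Moreover, if $p\nmid B$, then $p>60$, and $G$ modulo $p$ contains $\SL(2,\F_p)$ or lies in the normalizer of a non-split Cartan subgroup.
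\end{prop}

\begin{proof}
Call a quantity \emph{bounded} if it is $\ll(dM)^{O(1)}$. Let $S$ be the set of primes $p$ such that some line modulo $p$ has a $G$-orbit of size at most $60$. It is finite, and it contains all $p<60$. Let $s=\prod_{p\in S}p$. Some line modulo $s$ has an orbit of size at most $60^{|S|}\ll_\varepsilon s^\varepsilon$. So $s$ is bounded, by Proposition \ref{prop-key}(i).

Let $G'=G\cap\bK(2s)$, which has bounded index in $G$. For $p\in S$, let $\Gamma_p$ be its projection to $\GL(2,\Z_p)$, and let $b_p\geq1$ be maximal such that $\Gamma_p$ fixes a line modulo $p^{b_p}$. Put $b_p=0$ for $p\notin S$. By Proposition \ref{prop-key}(i) again, $\prod p^{b_p}$ is bounded.

Let $G_p$ be the projection of $G$ to $\GL(2,\Z_p)$, and let $H_p=G\cap\GL(2,\Z_p)$. Then $G\supseteq\prod_pH_p$. Every chief factor of $G_p/H_p$ is a chief factor of $G_{p'}$ for some $p'\neq p$. We shall find exponents $e_p$ such that primitive vectors of $\Z_p^2$ that are congruent modulo $p^{e_p}$ lie in the same $H_p$-orbit. By Theorem \ref{thm-serre} there are three cases.

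(a) \emph{$p\notin S$, and $G$ modulo $p$ contains $\SL(2,\F_p)$.} The simple group $\operatorname{PSL}(2,\F_p)$ is a chief factor of no other $G_{p'}$. So $H_p\supseteq\SL(2,\Z_p)$, and we take $e_p=0$. Almost all primes are of this type.

(b) \emph{$p\notin S$, and $G$ modulo $p$ normalizes a non-split Cartan subgroup.} Let $G_p^0\subseteq G_p$ be the inverse image of the Cartan subgroup. Choose $\lambda\in G_p^0$ of order prime to $p$ and of projective order greater than $2$. Then $\cO_p=\Z_p[\lambda]$ is the unramified quadratic extension of $\Z_p$, and $M_2(\Z_p)=\cO_p\oplus\cO_p\iota$, where $\iota$ is conjugate-linear. Conjugation by $\lambda$ is trivial on $\cO_p$ and irreducible on $\cO_p\iota/p$. Let $e_p\geq1$ be maximal such that $G_p^0\subseteq\cO_p+p^{e_p}M_2(\Z_p)$.

For $k\geq e_p$, consider the homomorphism $G_p\cap(1+p^kM_2(\Z_p))\to\cO_p\iota/p$ that takes $1+p^kX$ to the second component of $X$. For $k=e_p$ it is non-zero on the commutator of $\lambda$ with a suitable element of $G_p^0$. Taking $p$-th powers, we see that it is non-zero for all $k\geq e_p$. So it defines a chief factor of $G_p$ of order $p^2$.

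By the list of subgroups in Theorem \ref{thm-serre}, a chief factor of $G_{p'}$ with $p'\neq p$ that is a $p$-group has order $p$. Therefore $H_p\cap(1+p^kM_2(\Z_p))$ already maps onto $\cO_p\iota/p$. Its image in $M_2(\F_p)$ is stable under conjugation by $\lambda$, so it contains $\cO_p\iota/p$. Since $\cO_p\iota v=\Z_p^2$ for primitive $v$, successive approximation gives $H_pv\supseteq v+p^{e_p}\Z_p^2$.

(c) \emph{$p\in S$.} A Sylow pro-$p$ subgroup of $G'$ maps onto $\Gamma_p$. Its image at a prime $p'\neq p$ is isomorphic to a $p$-subgroup of $\GL(2,\F_{p'})$, and so has an abelian subgroup of index at most $2$. Hence $H_p$ contains the commutator of any two squares in $\Gamma_p$. We take $e_p$ from Lemma \ref{lem-padic}, applied to $H_p\cap\Gamma_p$. If $e_p>c_0b_p$, the lemma also provides a ring $\cO_p$.

\smallskip
The $G$-orbits of primitive vectors are thus unions of classes modulo $\prod p^{e_p}$. Let $B_0$ be a minimal divisor of this number with the same property. Write $B_0=LN$, where $N$ is the product of the prime powers $p^e\,\|\,B_0$ with $e>(c_0+4)b_p$. Then $L$ is bounded, and a ring $\cO_p$ has been defined for each $p\mid N$. Let $\cO$ have these components, and let $R=\cO+N\bM$. If $\omega(N)$ is the number of primes dividing $N$, then
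$$I=[G:G\cap R^\times]\leq2^{\omega(N)}[G:G']\prod_{p}p^{2c_0b_p}.$$
The group $G\cap R^\times\cap\bK(L)$ acts trivially modulo $L$. Modulo $N$, it acts through a subgroup $\Theta$ of $(\cO/N\cO)^\times$.

For $p^e\,\|\,N$, let $U_p$ be the kernel of $(\cO/p^e\cO)^\times\to(\cO/p^{e-1-b_p}\cO)^\times$. Since $\cO_pv\supseteq p^{b_p}\Z_p^2$, two primitive vectors modulo $p^e$ that agree modulo $p^{e-1}$ lie in the same $U_p$-orbit. By the minimality of $B_0$, the group $\Theta$ does not contain $U_p$. So at least half of the characters of $(\cO/N\cO)^\times/\Theta$ are non-trivial on $U_p$. Their conductors are divisible by $p^{e-b_p}$, and $e-b_p\geq e/2$.

Averaging the logarithm of the conductor, we find a character that is trivial on $\Theta$ and has conductor at least $N^{1/4}$. Since $2^{\omega(N)}\ll_\varepsilon N^\varepsilon$, Proposition \ref{prop-key}(ii) shows that $N$ is bounded. We take $B=\operatorname{lcm}(B_0,s)$.
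\end{proof}

\subsection{Proofs of the results in the introduction}

It remains to pass from $M(E)$ to $\ell(E)$. For this we use the central curve of Elkies \cite{elkies}.

\begin{lemma}\label{lem-center}
The curve $E$ has a $\Q(j)$-rational cyclic subgroup of order $\ell(E)$. If $\ell(E)>1$, then $d$ is even. Moreover, $M(E)\ll(d\,\ell(E))^{O(1)}$.
\end{lemma}

\begin{proof}
The $\Qb$-isogeny class of $E$ is the restricted product over $p$ of the trees of $p$-power isogenies. Let $\mathcal G$ be the group of those $\sigma\in\Gal(\Qb/\Q)$ that preserve this class. It acts on each tree, and it contains $\Gal(\Qb/\Q(j))$ with index dividing $d$. In the tree at $p$, the $\mathcal G$-orbit of $E$ is finite, so it has a center, which is a vertex or an edge. In the first case all distances within the orbit are even, and in the second case its diameter is odd. So the center is an edge exactly when $p\mid\ell(E)$.

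In that case $\mathcal G$ reverses the edge. The group $\Gal(\Qb/\Q(j))$ fixes $E$, and so it fixes the path from $E$ to the far end of the edge. This proves the first two claims.

Let $E_0$ be the curve whose component at each $p$ is the central vertex, or the end of the central edge nearer to $E$. Then $j(E_0)\in\Q(j)$ and $M(E_0)\mid\ell(E)$. Let $a$ be the degree of the cyclic isogeny $E_0\to E$. Its kernel has at most $d$ conjugates over $\Q(j(E_0))$. Proposition \ref{prop-key}(i), applied to $E_0$, gives $a\ll(d^2\ell(E))^{A_1}$. Finally, $M(E)$ divides $a^2\ell(E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $B$ from Proposition \ref{prop-level}. It satisfies (1), and it has the required size by Lemma \ref{lem-center}.

Let $N\geq1$. Each $G$-orbit of vectors of order $N$ in $(\Z/N\Z)^2$ is a union of fibers of reduction modulo $\gcd(N,B)$. So its size is divisible by $J(N)/J(\gcd(N,B))$. In (2), the group $T$ contains a point $P$ of order $N$. An isomorphism $E'\to E$ over $\Qb$ is unique up to sign, so it takes $\{\pm P\}$ to a pair that is defined over $K(T)$. The size of the corresponding $G$-orbit therefore divides $2[K(T):\Q(j)]$. The inequality in (2) follows from $J(N)\geq N^2/2$.

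If $B$ satisfies (1) and $p\nmid B$, then $G$ is transitive on the points of order $p$. So $p\nmid\ell(E)$ by Lemma \ref{lem-center}. The last sentence of the theorem follows from the same lemma and from the definition of $\ell(E)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-primary} and \ref{cor-torsion}]
Corollary \ref{cor-primary}(1) and Corollary \ref{cor-torsion} are special cases of Theorem \ref{thm-main}(2).

In Corollary \ref{cor-primary}(2), we have $G_p\supseteq\SL(2,\Z_p)$ by Proposition \ref{prop-level}. The $p$-adic image of $E/K$ has index at most $2[K:\Q]<p$ in $G_p$, so it also contains $\SL(2,\Z_p)$. Over $K(\zeta_{p^s})\subseteq K(T)$, the conjugates of a pair of generators of $T$, of orders $p^k$ and $p^s$, are then all such pairs with the same Weil pairing on $E[p^s]$. There are $(p^2-1)p^{2k-2}\cdot p^s$ of these.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-equiv}]
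By Lemma \ref{lem-center}, the curve $E$ gives a point of degree $d$ on $X_0(\ell(E))$, and it has a point of order $\ell(E)$ over a field of degree at most $d\,\ell(E)$. So each of (b) and (c) implies (a). Corollary \ref{cor-torsion} shows that (a) implies (c), and (d) implies (b) by \cite{bourdon}.

Assume (a), so that $B$ is bounded in terms of $d$. By Theorem \ref{thm-main}(1), a non-CM closed point of $X_1(N)$ is the whole fiber above its image on $X_1(\gcd(N,B))$. If it is isolated, then so is its image, and each curve has only finitely many isolated points \cite[Theorems 4.2 and 4.3]{BELOV}. There are also only finitely many singular moduli of degree $d$. This proves (d).
\end{proof}

\section{Examples}\label{sec-examples}

We close with examples that explain the shape of Theorem \ref{thm-main}.

\begin{example}\label{ex-degree}
Let $E_0/\Q$ have surjective mod-$p$ representation and no CM, and let $E$ be its quotient by a subgroup of order $p$. Then $d=p+1$. The other conjugates of $E$ are $p^2$-isogenous to it, so $\ell(E)=1$. The dual isogeny is defined over $\Q(j(E))$, so every $B$ as in Theorem \ref{thm-main}(1) is a multiple of $p=d-1$. Hence $A\geq1$.
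\end{example}

\begin{example}
Let $E$ be a curve without CM whose $j$-invariant is quadratic, and suppose that $E$ is $p$-isogenous to its conjugate. Then $\ell(E)=p$. The kernel $T$ of the isogeny is defined over an extension of $\Q(j)$ of degree at most $p-1$. So a bound $[K(T):\Q(j)]\geq c(d)N^2$, valid for all curves without CM, would bound the primes $p$ for which such $\Q$-curves exist.
\end{example}

\begin{example}
Najman \cite{najman} found a curve over $\Q$ without CM that has a point of order $21$ over a cubic field. Here $J(21)=384$, and Theorem \ref{thm-main}(2) forces $21\mid B$. Likewise, the curves of \cite[Theorem 1.2]{GJLR} have points of order $2^k$ and degree $2^{2k-7}$ for all $k\geq4$, which forces $8\mid B$.
\end{example}

\end{document}
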